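\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Rey}{{\rm Re}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bg}{{\bm g}}
\newcommand{\ff}{{\bm f}}
\begin{document}
\title{The Viscous Cross-over in Hydrodynamic Turbulence is an Error Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in intermittent turbulence a correlation function of velocity
differences does not become viscous at any single length, not even at one that
depends on its order and on its arguments. From the Navier-Stokes equations and
the fusion rules (taken at real orders, and as upper bounds outside the inertial
interval) we derive the whole cross-over function in the limit $\Rey\to\infty$.
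When two of $n$ differences span a small distance $r$ and the others span $R$,
the ratio of the correlation function to its Taylor form tends to
$\Phi[-\ln(r/\eta_n)/\Sigma_n]$. Here $\Phi$ is the Gaussian distribution
function,
$\eta_n=L\,\Rey^{-1/(1+\zeta_3')}(R/L)^{(\zeta_3'-\zeta_{n+1}')/(1+\zeta_3')}$ and
$\Sigma_n^2=[\,|\zeta_3''|\ln(R/\eta_n)+|\zeta_{n+1}''|\ln(L/R)]/(1+\zeta_3')^2$,
where primes denote derivatives of the scaling exponent $\zeta_p$ with respect
to $p$. No rule for the local viscous cutoff is postulated. We also obtain the
viscous termination of the $4/3$ law, the limiting shape of the dissipation
spectrum, and a log-normal limit law for the pointwise dissipation.
\end{abstract}
\maketitle

This Letter determines how a many-point correlation function of turbulent
velocity differences passes from inertial to viscous behavior. In Kolmogorov's
theory the passage occurs at one length, and is described by a function of the
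ratio of the separation to that length \cite{Fri}. L'vov and Procaccia \cite{LP}
argued that each correlation function has a viscous length of its own. They
matched the fusion rules to the Taylor form dictated by the balance equation.
For the function of order $n$, with remaining separations of order $R$, they
found
\begin{equation}
\tilde\eta_n(R)=L\,\Rey^{-1/(2-\zeta_2)}\Big(\frac RL\Big)^{x_n},\qquad
x_n=\frac{\zeta_n-\zeta_{n+1}+\zeta_3-\zeta_2}{2-\zeta_2},
\label{LP}
\end{equation}
where $L$ is the outer scale, $\Rey$ the Reynolds number and $\zeta_p$ the
exponent of the structure function of order $p$. The two asymptotic forms have
experimental support \cite{FLP} and are reproduced by the multifractal model
\cite{BBT}. Matching them does not reveal what happens in between, and what is
known about this comes from models. Paladin and Vulpiani \cite{PV} postulated
that a fluctuation is cut off where its local Reynolds number is of order one.
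This leads to the intermediate dissipation range of Frisch and Vergassola
\cite{FV} and to the interpolation formulas of Meneveau \cite{Men}. Closest to
the present work, Chevillard, Castaing and L\'ev\^eque \cite{CCL} inferred from
the same postulate and a multiplicative cascade that the near-dissipation range
has a width of order $\sqrt{\ln\Rey}$ in the logarithm of the separation.
Results based on the equations of motion are coarser. Under one-scale bounds,
which are weaker than the hypotheses below, the $4/5$ law has been proved down
to $\tilde\eta_2$ \cite{Dri,DDII}, and the cutoff of Ref.~\cite{PV} has been
related to bounds on norms of the velocity gradient \cite{GV}. These results
leave the cross-over open. Here we derive its shape, its center and its width,
with their dependence on $n$ and $R$, without a cascade model or a cutoff
postulate.

We take $L$ and the outer velocity as units, so that the viscosity is
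$\nu=1/\Rey$. The velocity field is periodic and solves
\begin{equation}
D_t\bu=-\nabla P+\nu\nabla^2\bu+\ff,\qquad
\nabla\cdot\bu=\nabla\cdot\ff=0,\qquad D_t=\partial_t+\bu\cdot\nabla,
\label{NS}
\end{equation}
with $|\nabla\ff|\le C$. Constants $C,c>0$ are independent of $\nu$ and of all
scales, and $o(\cdot)$ refers to $\nu\to0$. Brackets denote the average over
space and over a stationary ensemble. At each fixed $\nu$ the solutions are
assumed smooth, with finite moments of all derivatives, so that gradients and
material derivatives average to zero. The dissipation field is
$\epsilon=\nu|\nabla\bu|^2$, and $\bw_{\by}(\bx)=\bu(\bx+\by)-\bu(\bx)$.
Let $\varphi_s$ be the dilation to radius $s$ of a smooth, radial, non-negative
kernel of unit mass supported in the unit ball. A subscript $s$ on $\bu$, $P$
or $\ff$ denotes convolution with $\varphi_s$. We define
\begin{equation}
\bu_s'=\bu-\bu_s,\qquad \bv_s=\bu_s-\bu_{2s},\qquad
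a_s=\min(s,1)+\Big(\frac1{36\pi s^3}\int_{|\by|<3s}|\bw_{\by}|^2d\by\Big)^{1/2}.
\end{equation}
Thus $\bv_s$ is a smeared velocity difference across a distance $s$, and $a_s$
is the local rms difference plus the effect of a unit large-scale shear.

The object of study is
\begin{equation}
F_n(r,R)=\big\la\,\overline{|\bw_{\by}|^2}\;W\big\ra,
\end{equation}
where the bar is the average over the sphere $|\by|=r$ and $W$ contains the other
$n-2$ differences. For $n=2$ we set $W=1$ and $R=1$. For $n\ge4$, let $\bg$ be a
finite list of differences
$\bu_{\kappa R}(\bx+R{\bm e}_j)-\bu_{\kappa R}(\bx+R{\bm e}_j')$, with fixed
vectors ${\bm e}_j,{\bm e}_j'$ and a fixed, arbitrarily small, smearing ratio
$\kappa$. Then $W$ is any non-negative $C^2$ function of $\bg$ that is
homogeneous of degree $n-2$, for example $|\bg|^{n-2}$.

We assume that $\zeta_p$ is concave and non-decreasing, with $\zeta_0=0$ and
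$\zeta_3=1$, and that it is $C^2$ near $p=3$ and $p=n+1$. Intermittency enters as
$\zeta_3''<0$. We write $h=\zeta_3'$ and $\alpha=\zeta_{n+1}/(n+1)$, and define
\begin{equation}
\eta_n=\nu^{1/(1+h)}R^{(h-\zeta_{n+1}')/(1+h)},\qquad
\Sigma_n^2=\frac{|\zeta_3''|\ln(R/\eta_n)+|\zeta_{n+1}''|\ln(1/R)}{(1+h)^2}.
\label{etaSigma}
\end{equation}
The separation $R\le1$ may depend on $\nu$, provided that it stays in the
inertial interval in the sense that
\begin{equation}
\nu/R^{1+\alpha}\le\nu^{\gamma_0}\quad\hbox{for a fixed }\gamma_0>0.
\label{inertial}
\end{equation}

The statistical input consists of the fusion rules \cite{fusion}, which we use in
two forms. The first is an upper bound. For $0<s\le\rho\le R$,
\begin{equation}
\la a_s^p\,|\bv_\rho|^\theta\,W\ra\le
C\Big(\frac s\rho\Big)^{\zeta_p}\Big(\frac\rho R\Big)^{\zeta_{p+\theta}}
R^{\zeta_{p+\theta+n-2}}.
\label{A}
\end{equation}
We require this for $(p,\theta)$ in a neighborhood of $(3,0)$ and for
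$(p,\theta)=(4,-1)$, uniformly when the argument of $\bv_\rho$ is displaced by at
most $\rho$ and that of $W$ by at most $2R$. We include in (\ref{A}) the one-scale
bound $\la a_s^{n+1}\ra\le Cs^{\zeta_{n+1}}$ for all $s>0$. The hypothesis says
that viscosity does not raise these moments above their inertial power laws. The
power $-1$ is an integrable singularity for a vector with three components.

The second form is an equality, needed only for the cubic combination that
carries the energy flux,
\begin{equation}
\Pi_\ell=\iint\varphi_\ell(\by')\,[\bw_{\by}\cdot\nabla\varphi_\ell(\by)]\,
(\bw_{\by}\cdot\bw_{\by'})\,d\by\,d\by',\qquad |\Pi_\ell|\le Ca_\ell^3/\ell .
\end{equation}
For each sufficiently small $\gamma>0$, with $\ell=\eta_n\Rey^{\gamma}$ and
$\rho=\eta_n\Rey^{2\gamma}$,
\begin{equation}
\la\Pi_\ell\,|\bv_\rho|^\theta\,W\ra=[B(\theta)+o(1)]\,\frac1\rho
\Big(\frac\rho R\Big)^{\zeta_{3+\theta}}R^{\zeta_{n+1+\theta}},
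\label{B}
\end{equation}
uniformly for $\theta$ in some neighborhood of zero, where $B$ is continuous and
$B(0)>0$. The neighborhood and $B$ may depend on $\gamma$. For $n=2$ the condition
$B(0)>0$ is the dissipative anomaly. Equation (\ref{B}) concerns only scales that
exceed $\eta_n$ by a power of $\Rey$. We shall see from (\ref{A}) alone that the
viscous term is negligible there, which is the criterion for inertial scaling
used in Ref.~\cite{LP}. Within the cross-over itself nothing is assumed beyond
the upper bound.

Our main result is that under these hypotheses, uniformly in $0<r\le R$,
\begin{equation}
\boxed{\;\frac{3\nu F_n(r,R)}{r^2\la\epsilon W\ra}=\Phi(-z)+o(1),\qquad
z=\frac{\ln(r/\eta_n)}{\Sigma_n}\;}
\label{main}
\end{equation}
where $\Phi(z)=(2\pi)^{-1/2}\int_{-\infty}^ze^{-x^2/2}dx$. The left side is the
ratio of $F_n$ to its exact Taylor form. To prove (\ref{main}) we first derive two
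weighted balance equations. We then show that a certain random length $\lambda$
is asymptotically log-normal, and finally that the dissipation at each point
takes place at that length.

We drop the index on $\eta_n$ and $\Sigma_n$, and put
\begin{equation}
N=\ln\Rey,\qquad E=R^{\zeta_{n+1}-1},\qquad U_s=R^{\zeta_{n+1}'}(s/R)^h,
\end{equation}
so that $sU_s/\nu=(s/\eta)^{1+h}$. Concavity gives $h\le1/3$ and
$\zeta_{n+1}'\le\alpha\le1/3$. Hence (\ref{inertial}) implies
$\eta\le R\nu^{3\gamma_0/4}$, $\ln(1/\eta)\le CN$ and $cN\le\Sigma^2\le CN$. We
shall need the auxiliary scales
\begin{equation}
\ell_1=\eta e^{M/4},\quad \ell_2=\eta e^{M/2},\quad \ell_3=\eta e^{M},\quad
R_1=R\nu^{\gamma_0/4},\qquad\hbox{where }M=N^{3/4}.
\end{equation}
With a ``probe'' scale $\rho$ between $\ell_3$ and $R$ we associate the fields
\begin{equation}
\lambda_\rho=\eta\Big(\frac{U_\rho}{|\bv_\rho|}\Big)^{1/(1+h)},\qquad
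\xi_\rho=\frac{\ln(\lambda_\rho/\eta)}{\Sigma},\qquad
Y_{s\rho}=\frac{a_s}{|\bv_\rho|}\Big(\frac\rho s\Big)^{h}.
\end{equation}
Without the index $\rho$ these symbols refer to $\rho=\ell_3$. By definition
\begin{equation}
\rho|\bv_\rho|/\nu=(\rho/\lambda_\rho)^{1+h},\qquad
sa_s/\nu=Y_{s\rho}\,(s/\lambda_\rho)^{1+h}.
\label{key}
\end{equation}
Expanding the exponents in (\ref{A}) to second order, we find for small $|\theta|$
and $s\le\rho$
\begin{align}
\la a_s^3\,(a_s/U_s)^\theta\,W\ra&\le CsE\,s^{-C\theta^2},\label{a}\\
\la a_s^3\,(|\bv_\rho|/U_\rho)^\theta\,W\ra&\le CsE\,\rho^{-C\theta^2},\label{b}\\
\la a_s^3\,Y_{s\rho}^\theta\,W\ra&\le CsE\,(\rho/s)^{C\theta^2},\label{c}\\
\la a_s^4\,|\bv_\rho|^{-1}\,W\ra&\le CsE.\label{d}
\end{align}
The first line is (\ref{A}) at $(3+\theta,0)$ and holds for all $s\le R$. The
others are (\ref{A}) at $(3,\theta)$, $(3+\theta,-\theta)$ and $(4,-1)$, the last
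with $\zeta_4\ge1$.

We now turn to the dynamics. For a smooth compactly supported kernel $\psi$ let
$\bu_\psi(\bx)=\int\psi(\by)\bu(\bx+\by)d\by$, and similarly for $P$ and $\ff$.
Inserting $\bu(\bx+\by)=\bu(\bx)+\bw_{\by}$ into the nonlinear term of (\ref{NS})
and using incompressibility gives
\begin{equation}
(D_t-\nu\nabla^2)\bu_\psi=\int[\bw_{\by}\cdot\nabla\psi(\by)]\,\bw_{\by}\,d\by
-\nabla P_\psi+\ff_\psi .
\label{psi}
\end{equation}
The pressure in a shell of scales is a local quantity, as in Ref.~\cite{Con}.
Indeed, by Newton's theorem $\varphi_s-\varphi_{2s}=\nabla^2\Theta_s$ with
$\Theta_s$ smooth and supported in $|\by|\le2s$. The Poisson equation for $P$ then
gives $P_s-P_{2s}=-\int\partial_i\partial_j\Theta_s\,w_{\by}^iw_{\by}^j\,d\by$.
Consequently, for $j=0,1,2$,
\begin{gather}
|\bu_s'|+s|\nabla\bu_s|+s^2|\nabla\nabla\bu_s|+s^j|\nabla^j\bv_s|\le Ca_s,\qquad
s^j|\nabla^j(P_s-P_{2s})|\le Ca_s^2,\label{local}\\
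|(D_t-\nu\nabla^2)\bv_s|\le Ca_s^2/s\qquad(s\le1).\label{veq}
\end{gather}
Except for the bound on $\bu_s'$, these remain true when the filtered field is
displaced by at most $s$ while $a_s$ and $D_t$ stay at $\bx$, since this only
shifts the kernel.

The balance equations will be weighted by fields $V$ of the form $W$,
$\chi(\xi_\rho)W$ or $\chi_1(\xi_\rho)\chi_2(\xi_{\rho'})W$. Here a cutoff $\chi$ is
a fixed smooth function with values in $[0,1]$ whose derivative has bounded
support. Let $\cL=D_t+\nu\nabla^2$. We claim that the weight varies slowly on
small scales, in the sense that
\begin{equation}
\la a_s^2|\cL V|\ra+\la a_s^3|\nabla V|\ra\le CE\,(s/\rho)^c\qquad(s\le\rho),
\label{slow}
\end{equation}
where $\rho$ is the smallest probe scale in $V$, and $\rho=R$ if $V=W$. The constant
may depend on the cutoffs.

Consider first the derivatives of $W$. Put $k=n+1$ and
$\|X\|_q=\la|X|^q\ra^{1/q}$. Each entry of $\bg$ is of the form $\bu_\psi$, with a
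kernel of size $CR$ and zero mean. The one-scale bound gives
$\|\nabla^j\bg\|_k\le CR^{\alpha-j}$. By (\ref{local}) the pressure shell $s$
contributes at most $C\min(s^{2\alpha}/R,\,Rs^{2\alpha-2})$ to
$\|\nabla P_\psi\|_{k/2}$, and the sum over dyadic $s$ converges at both ends.
Equations (\ref{psi}) and (\ref{inertial}) thus give
$\|\cL\bg\|_{k/2}\le CR^{2\alpha-1}$. It follows that
\begin{equation*}
\|W\|_{k/(n-2)}+R\|\nabla W\|_{k/(n-2)}\le CR^{(n-2)\alpha},\qquad
\|\cL W\|_{k/(n-1)}\le CR^{(n-1)\alpha-1}.
\end{equation*}
Since $E=R^{k\alpha-1}$, H\"older's inequality yields for $s,\rho\le R$
\begin{gather}
\la a_s^2|\cL W|\ra+\la a_s^2a_\rho|\nabla W|\ra\le CE(s/R)^{2\alpha},\label{W1}\\
s\la a_sW\ra\le CE\,s/R,\qquad
\nu\la a_s^2W\ra/s^2\le CE\,\nu^{\gamma_0}(R/s)^2.\label{W2}
\end{gather}
Next consider a cutoff. Where $\chi'\neq0$ we have $\lambda_\rho\le\rho$ for large
$\Rey$, and so $\nu/\rho\le|\bv_\rho|\le Ca_\rho$ by (\ref{key}). Equations
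(\ref{local}) and (\ref{veq}) then give
\begin{equation*}
|\nabla\chi|\le\frac{Ca_\rho}{\rho|\bv_\rho|},\qquad
|\cL\chi|+\nu|\nabla\chi|^2\le\frac{Ca_\rho^2}{\rho|\bv_\rho|},\qquad
\nu|\nabla\chi|\le Ca_\rho .
\end{equation*}
By (\ref{d}) and H\"older's inequality,
$\la a_s^ja_\rho^{4-j}|\bv_\rho|^{-1}W\ra/\rho\le CE(s/\rho)^{j/4}$ for $j=2,3$.
Together with (\ref{W1}) this bounds every term in the product rule for $\cL V$ and
$\nabla V$, and proves (\ref{slow}). This estimate and those derived from it hold
uniformly when $V$ is displaced by at most $\ell_3$, or by at most $2R$ if $V=W$.

The first balance equation is for the energy below a scale $\ell\le\rho$; its local
form is familiar from Refs.~\cite{DR,DDII}. We subtract (\ref{psi}) with
$\psi=\varphi_\ell$ from (\ref{NS}), multiply by $V\bu_\ell'$ and average:
\begin{equation*}
\nu\la|\nabla\bu_\ell'|^2V\ra=\la\Pi_\ell V\ra+\tfrac12\la|\bu_\ell'|^2\cL V\ra
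+\la(P-P_\ell)\bu_\ell'\cdot\nabla V\ra+\la\bu_\ell'\cdot(\ff-\ff_\ell)V\ra .
\end{equation*}
The second term on the right is bounded by (\ref{slow}), and the last by
(\ref{W2}). By (\ref{local}) the pressure term is at most
$C\sum_s\la a_s^3|\nabla V|\ra^{2/3}\la a_\ell^3|\nabla V|\ra^{1/3}$, summed over
$s=\ell/2,\ell/4,\dots$, and this is a geometric series by (\ref{slow}). Thus
\begin{equation}
\nu\la|\nabla\bu_\ell'|^2V\ra=\la\Pi_\ell V\ra+O\big(E(\ell/\rho)^c\big).
\label{flux}
\end{equation}

The second balance equation shows that weak fluctuations cannot dissipate unless
they are fed at the same amplitude. It is a weighted version of the $L^q$ energy
estimates for dyadic blocks \cite{BCD}, with $q$ slightly below $2$. For constants
$b>0$ and $0<\delta\le1/2$ let
\begin{equation*}
\Psi(\bv)=b^\delta(|\bv|^2+b^2)^{1-\delta/2}-b^2 .
\end{equation*}
Then $0\le\Psi\le|\bv|^2$ and $|\Psi'|\le2b^\delta|\bv|^{1-\delta}$. The Hessian
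$\Psi''$ is positive everywhere, and exceeds $1/2$ for $|\bv|\le b$. Stationarity of
$\la\Psi(\bv_s)V\ra$ means that
\begin{equation*}
\nu\la\Psi''(\partial_j\bv_s,\partial_j\bv_s)V\ra
=\la\Psi'\cdot(D_t-\nu\nabla^2)\bv_s\,V\ra+\la\Psi\,\cL V\ra .
\end{equation*}
With (\ref{veq}) and (\ref{slow}) this gives, for $s\le\rho$ and uniformly in $b$
and $\delta$,
\begin{equation}
\nu\la|\nabla\bv_s|^2\,1_{|\bv_s|\le b}\,V\ra\le
\frac Cs\la a_s^3\,(b/a_s)^\delta\,V\ra+CE(s/\rho)^c .
\label{weak}
\end{equation}
Where $|\bv_s|>b$ we have $|\nabla\bv_s|^2\le Ca_s^3/(bs^2)$, so that
\begin{equation}
\nu\la|\nabla\bv_s|^2\,1_{|\bv_s|>b}\,V\ra\le CE\,\nu/(sb).
\label{strong}
\end{equation}

As a first application take $V=W$, $\ell_1\le s\le R_1$, $b=U_s(\eta/s)^{1/2}$ and
$\delta=N^{-1/2}$. By (\ref{a}) the sum of (\ref{weak}) and (\ref{strong}) is at most
$CE\exp(-N^{1/4}/8)$. The field $\bu_\ell$ is the sum of at most $CN$ such shells
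and a field $\bu_{\ell'}$ with $R_1\le\ell'\le2R_1$, whose gradient is bounded by
(\ref{W2}). The triangle inequality gives
\begin{equation}
\nu\la|\nabla\bu_\ell|^2W\ra=o(E)\qquad(\ell_1\le\ell\le R_1).
\label{resolved}
\end{equation}
This is the promised smallness of the viscous term. Combining it with
(\ref{flux}), whose right side is $O(E)$, we obtain
\begin{equation}
\la\epsilon V\ra=\la\Pi_\ell V\ra+o(E)\qquad
(\ell_1\le\ell\le R_1,\ \ \ell/\rho\to0).
\label{transfer}
\end{equation}
In particular $\la\epsilon W\ra\le CE$, also for displaced $W$. We write
$\bw_{\by}$ as the integral of $\nabla\bu$ along a segment, and use
$\nu\la W\ra\le CE$, which is (\ref{W2}) at $s=R$. This gives
\begin{equation}
\nu\la a_s^2W\ra\le CEs^2\qquad(s\le\ell_2),
\label{poincare}
\end{equation}
also when $W$ is displaced by at most $R$. Moreover, for $|\by|\le\ell_2$,
\begin{equation}
\la\epsilon(\bx+\by)V(\bx)\ra=\la\epsilon V\ra+o(E).
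\label{shift}
\end{equation}
Indeed, by (\ref{slow}) such a displacement of $V$ changes $\la\Pi_{\ell_2}V\ra$ by
at most $CE(\ell_2/\ell_3)^c$, and (\ref{transfer}) applies before and after it.

Only now do we use (\ref{B}). At $\theta=0$ it gives
$\la\epsilon W\ra=[B(0)+o(1)]E$, the first bridge relation of Ref.~\cite{LP}. Let
$Q$ be the probability measure with density $\epsilon W/\la\epsilon W\ra$. We shall
show that
\begin{equation}
Q(\xi\le z)\to\Phi(z).
\label{clt}
\end{equation}
Fix a small $\gamma$, and take $\ell$ and $\rho$ as in (\ref{B}). Let $m_\nu$ be the
signed measure on the line defined by
$\int\chi\,dm_\nu=\la\Pi_\ell\,\chi(\xi_\rho)W\ra/[B(0)E]$. We have
$e^{\tau\xi_\rho}=(|\bv_\rho|/U_\rho)^\theta$ with $\theta=-\tau/[(1+h)\Sigma]$.
Expanding the exponents in (\ref{B}), as in the quasi-powers argument of
probability theory \cite{Hwa}, we find for fixed $\tau$
\begin{equation}
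\int e^{\tau x}dm_\nu(x)=e^{\sigma^2\tau^2/2}+o(1),\qquad
\sigma^2=1-\frac{2\gamma|\zeta_3''|N}{(1+h)^2\Sigma^2}=1-O(\gamma).
\end{equation}
By (\ref{b}) the same integral against the total variation $|m_\nu|$ is at most
$Ce^{C\tau^2}$. Every sequence $\nu\to0$ therefore has a subsequence along which
$\sigma$ converges and $m_\nu$ converges weakly, together with its Laplace
transform. The limit is determined by its transform, so it is the centered
Gaussian of variance $\lim\sigma^2$. By (\ref{transfer}) the law of $\xi_\rho$
under $Q$ has the same limit.

To pass from this probe to the probe $\ell_3$, note that
\begin{equation*}
(1+h)\Sigma\,(\xi_\rho-\xi)=\ln Y_{\ell_2\rho}-\ln Y_{\ell_2}.
\end{equation*}
Let $\chi_1(\xi_\rho)\chi_2(\xi)$ vanish unless $|\xi_\rho-\xi|\ge\beta$, where
$\beta>0$ is fixed. On its support one of the two logarithms is at least
$\beta\Sigma/2$ in modulus. We apply (\ref{transfer}) at $\ell=\ell_2$, and then
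(\ref{c}) with $\theta=\pm(\gamma N)^{-1/2}$. The $Q$-average of $\chi_1\chi_2$ is
thereby at most $C\exp(-c\beta/\sqrt\gamma)+o(1)$, with $C,c$ independent of
$\gamma$ and of the cutoffs. We choose for $\chi_1,\chi_2$ opposite smoothed steps.
Up to this error, $Q(\xi\le z)$ then lies between $Q(\xi_\rho\le z-3\beta)$ and
$Q(\xi_\rho\le z+3\beta)$. Letting $\nu\to0$, then $\gamma\to0$, and then
$\beta\to0$ proves (\ref{clt}).

Next we show that $\lambda$ is the scale at which the dissipation occurs. Write
$r(z)=\eta e^{z\Sigma}$, fix $z$ and $\beta>0$, and put $t=\beta\Sigma$. For
$V=\chi(\xi)W$ we claim that
\begin{align}
\nu\la|\nabla\bu_\ell'|^2V\ra&=o(E)\quad\hbox{for }\ell=r(z-\beta),
&&\hbox{if $\chi=0$ for }\xi<z,\label{smooth}\\
\nu\la|\nabla\bu_\ell|^2V\ra&=o(E)\quad\hbox{for }r(z+\beta)\le\ell\le\ell_2,
&&\hbox{if $\chi=0$ for }\xi>z,\label{rough}
\end{align}
also when $V$ is displaced by at most $\ell_2$. All scales $s$ that occur here
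satisfy $\ln(\ell_3/s)\le2M$. Hence (\ref{c}) gives
\begin{equation}
\la a_s^3\,Y_s^{\pm\delta}\,W\ra\le CsE\qquad\hbox{with }\delta=M^{-1/2}.
\label{Y}
\end{equation}
Note that $\delta t\ge c\beta N^{1/8}$, so that $e^{-c\delta t}$ decays faster than any
power of $N$.

For (\ref{smooth}), Eq.~(\ref{key}) gives $\ell a_\ell/\nu\le Y_\ell e^{-t}$ on the
support of $V$. The region $Y_\ell>e^{t/2}$ contributes at most $CEe^{-\delta t/2}$
to $\la a_\ell^3V\ra/\ell$, by (\ref{Y}). Elsewhere
$a_\ell^3/\ell\le e^{-t/2}\nu a_\ell^2/\ell^2$, which contributes at most $CEe^{-t/2}$
by (\ref{poincare}). Thus $\la\Pi_\ell V\ra=o(E)$, and (\ref{flux}) gives the claim.

For (\ref{rough}), take a shell with $r(z+\beta)\le s\le\ell_1$ and choose
$b=\nu e^{t/2}/s$. On the support of $V$, Eq.~(\ref{key}) gives
$b/a_s\le e^{-t/2}/Y_s$. By (\ref{Y}) the sum of (\ref{weak}) and (\ref{strong}) is at
most $CEe^{-\delta t/2}$. There are at most $CN$ such shells, and the larger scales
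are covered by (\ref{resolved}). This proves the claim.

We can now compute the cross-over. We shall prove the stronger statement that,
uniformly in $0<r=|\by|\le R$ and with $\hat\by=\by/r$,
\begin{equation}
\nu\Big\la\Big|\frac{\bw_{\by}}r-1_{\lambda>r}\,(\hat\by\cdot\nabla)\bu\Big|^2W\Big\ra=o(E).
\label{L2}
\end{equation}
It suffices to treat sequences along which $\ln(r/\eta)/\Sigma$ has a limit $z$,
possibly infinite. Suppose first that $z$ is finite. We split $W$ into three
weights $V$ by cutoffs supported in $\xi\ge z+2\beta$, in $\xi\le z-2\beta$ and in
$|\xi-z|\le3\beta$, and use the norm $\|X\|_V=(\nu\la|X|^2V\ra/E)^{1/2}$.

In the first sector $\lambda>r$. We take $\ell=r(z+\beta)$, so that $r/\ell\to0$, and
write $\bu=\bu_\ell+\bu_\ell'$. The contribution of $\bu_\ell$ to
$\bw_{\by}/r-(\hat\by\cdot\nabla)\bu$ is a Taylor remainder, at most $Cra_\ell/\ell^2$.
Its norm is $O(r/\ell)$ by (\ref{poincare}). The contribution of $\bu_\ell'$ is
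bounded by values of $|\nabla\bu_\ell'|$ on the segment from $\bx$ to $\bx+\by$. Its
norm is $o(1)$ by (\ref{smooth}).

In the second sector $\lambda<r$. We take $\ell=r(z-\beta)$, so that $\ell/r\to0$. The
contribution of $\bu_\ell$ to $\bw_{\by}/r$ is an average of
$(\hat\by\cdot\nabla)\bu_\ell$ along the segment, and has norm $o(1)$ by
(\ref{rough}). That of $\bu_\ell'$ is at most $C[a_\ell(\bx)+a_\ell(\bx+\by)]/r$, and
has norm $O(\ell/r)$ by (\ref{poincare}).

In the third sector each of the two terms in (\ref{L2}) has squared norm at most
$\la\epsilon V\ra/E+o(1)$, by (\ref{shift}). This is at most $C\beta+o(1)$ by
(\ref{clt}). Letting $\beta\to0$ proves (\ref{L2}) for finite $z$.

If $z=-\infty$, the argument of the first sector applies to any cutoff that
vanishes for large negative $\xi$. The complementary sector has arbitrarily small
$Q$-measure and is treated like the third. If $z=+\infty$ and $r\le\ell_2$, we use the
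second sector in the same way. If $r>\ell_2$, we use the argument of the second
sector with $V=W$, $\ell=\ell_1$ and (\ref{resolved}), together with
$Q(\lambda>r)\to0$. This completes the proof of (\ref{L2}).

The angular average of $|(\hat\by\cdot\nabla)\bu|^2$ is $|\nabla\bu|^2/3$. Hence
(\ref{L2}) shows that the left side of (\ref{main}) equals $Q(\lambda>r)+o(1)$, and
(\ref{clt}) identifies this with $\Phi(-z)+o(1)$. The main result is established.

Let us compare it with Eq.~(\ref{LP}). The center $\eta_n$ is what the rule of
Ref.~\cite{PV} suggests for fluctuations of exponent $\zeta_{n+1}'$ above $R$ and
$\zeta_3'$ below $R$. It differs from $\tilde\eta_n$ in that differences of exponents
are replaced by derivatives. Concavity gives
$\zeta_{n+1}'\le\zeta_{n+1}-\zeta_n\le\alpha$, and therefore
\begin{equation*}
1<(R/\tilde\eta_n)^{2-\zeta_2}=R^{1+\zeta_{n+1}-\zeta_n}/\nu\le(R/\eta_n)^{1+h}.
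\end{equation*}
Since $\zeta_3''<0$ we have $2-\zeta_2>1+h$, so $\tilde\eta_n$ exceeds $\eta_n$ by a
power of $\Rey$. At $r=\tilde\eta_n$ we thus have $z\to\infty$. Equation (\ref{LP})
correctly locates the intersection of the two asymptotes, but at that point $F_n$ is
a vanishing fraction of either of them.

For $n=2$, Eq.~(\ref{etaSigma}) reads $\eta_2=L\,\Rey^{-1/(1+h)}$ and
$\Sigma_2^2=|\zeta_3''|\ln\Rey/(1+h)^3$, and two further consequences follow. Put
$\bar\epsilon=\la\epsilon\ra$. The K\'arm\'an-Howarth-Monin relation \cite{Fri},
integrated over a ball, is
\begin{equation*}
\overline{\la(\hat\by\cdot\bw_{\by})|\bw_{\by}|^2\ra}
=-\tfrac43\bar\epsilon r+2\nu\,dF_2/dr+O(r^2).
\end{equation*}
By homogeneity
$dF_2/dr=2\,\overline{\la\bw_{\by}\cdot(\hat\by\cdot\nabla)\bu\ra}$. Inserting
(\ref{L2}) we find, whenever $r\to0$ as $\nu\to0$,
\begin{equation}
\overline{\la(\hat\by\cdot\bw_{\by})|\bw_{\by}|^2\ra}
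=-\tfrac43\bar\epsilon r\,[\Phi(z)+o(1)].
\label{43}
\end{equation}
The $4/3$ law therefore holds if and only if $\ln(r/\eta_2)/\sqrt{\ln\Rey}\to+\infty$.

The other consequence concerns the spectrum. Let $\pi(dq)$ be the fraction of
$\bar\epsilon$ dissipated at wavenumber $q$. The left side of (\ref{main}) equals
$\int K(qr)\pi(dq)$, where $K(x)=6(1-x^{-1}\sin x)/x^2$ lies in $[0,1]$ and has the
limits $1$ at the origin and $0$ at infinity. On the scale $\Sigma_2\to\infty$ in
$\ln q$ this kernel acts as a step, and so
\begin{equation}
\pi(q<1/r)=\Phi(-z)+o(1).
\end{equation}
The dissipation spectrum is thus asymptotically log-normal in $q$, and the share
of the dissipation in any one octave tends to zero. It cannot be collapsed onto a
normalized function of $q\eta'$ by any choice of a length $\eta'(\Rey)$.

The same estimates determine the size of the dissipation itself. We claim that
$\ln(\epsilon\lambda^4/\nu^3)/\Sigma\to0$ in $Q$-probability. Let $V=\chi(\xi)W$ with
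$\chi$ supported in $|\xi-z|\le\beta$, and again put $t=\beta\Sigma$.

For an upper bound take $\ell=r(z-2\beta)$ and $\Gamma=\nu e^t/\ell^2$. Where
$|\nabla\bu|>2\Gamma$ we have
$\epsilon\le4\nu|\nabla\bu_\ell'|^2+4\nu|\nabla\bu_\ell|^3/\Gamma$. Weighted by $V$, the
first term averages to $o(E)$ by (\ref{smooth}), and the second to at most $CEe^{-t}$
by (\ref{local}) and (\ref{a}).

For a lower bound take $\Gamma=\nu e^{-12t}/r(z)^2$. By (\ref{smooth}) and
(\ref{rough}) we may replace $\nabla\bu$ by the sum of $\nabla\bv_s$ over the dyadic
shells with $r(z-2\beta)\le s<r(z+2\beta)$. In each shell choose $b=\nu e^{-5t}/s$.
Then $b/a_s\le e^{-t}/Y_s$ on the support of $V$, and by (\ref{weak}) and (\ref{Y}) the
region $|\bv_s|\le b$ contributes at most $CEe^{-\delta t}$. In the remaining region
\begin{equation*}
\nu\la\min(|\nabla\bv_s|,\Gamma)^2\,1_{|\bv_s|>b}\,V\ra
\le C\nu\Gamma^2\la a_s^3W\ra/b^3\le CEe^{-t}.
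\end{equation*}
Since $\min(|\cdot|,\Gamma)$ is subadditive, summing over the shells gives
$\nu\la\min(|\nabla\bu|,\Gamma)^2V\ra=o(E)$. The part of the sector where
$|\nabla\bu|\le\Gamma$ therefore has vanishing $Q$-measure.

The two bounds show that $|\ln(|\nabla\bu|\lambda^2/\nu)|\le C\beta\Sigma$ in the
sector, apart from a set of vanishing $Q$-measure. Finitely many sectors cover any
bounded range of $\xi$, and $\beta$ is arbitrary, which proves the claim. With
(\ref{clt}) we conclude that for every real $x$
\begin{equation}
\frac{\big\la\epsilon W\,1\{\ln(\epsilon\,\eta_n^4/\nu^3)\le4\Sigma_nx\}\big\ra}
{\la\epsilon W\ra}\to\Phi(x).
\label{lognormal}
\end{equation}
This is a version of the log-normal law proposed by Kolmogorov and Obukhov
\cite{K62}. It describes the events that carry the dissipation, and it does not
require $\zeta_p$ to be quadratic or determine the high moments of $\epsilon$.

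We should stress the scope of these results. The hypotheses (\ref{A}) and (\ref{B})
are not derived here from the equations of motion. They extend the fusion rules
assumed in Ref.~\cite{LP} to real orders and, as inequalities, to all scales. The
large-scale differences in $W$ are smeared, and the order $n=3$ is not covered. We
have obtained no rate of convergence, and we expect it to be slow: the exponents of
She and L\'ev\^eque \cite{SL} give $\Sigma_2\approx0.11\sqrt{\ln\Rey}$, which is less
than unity in laboratory flows. In the limit, however, the cross-over contains no
adjustable constant. Its center is fixed by the slope of $\zeta_p$ and its width by
the curvature.

\end{document}
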